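\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\Cap}{\operatorname{Cap}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}^n}
\newcommand{\cE}{\mathcal{E}}

\title{Optimal Curvature Upper Bounds for the $p$-Capacity of Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded convex domain with Gauss--Kronecker curvature $K>0$, and let $R_p(\Omega)$ be the radius of the ball with the same $p$-capacity. Jin proved that $R_p(\Omega)\le(\min K)^{-1/(n-1)}$ for $1<p\le\frac{n+1}{2}$. We determine all $n$, $p$ and $\beta$ for which
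$$
R_p(\Omega)\le\|K^{-1}\|_{L^\beta(\Sph^{n-1})}^{1/(n-1)},
$$
the sphere carrying its uniform probability measure. For $p<\frac{n+1}{2}$ the inequality holds exactly when $\beta\ge\frac{n-p}{n+1-2p}$. For $p\ge\frac{n+1}{2}$ it holds exactly when $\beta=\infty$ and either $p=\frac{n+1}{2}$ or $n=3$. In particular, in dimension three Jin's comparison is true for every $1<p<3$.

We also obtain a sharp comparison for all $1<p<n$ in every dimension. If $K_k$ is the product of the $k$ smallest principal curvatures, then
$$
R_p(\Omega)\le(\min K_k)^{-1/k}
$$
holds for all $\Omega$ if and only if $k\le\max\{2,2(n-p)\}$. In each valid case balls are the only extremals. In each remaining case the inequality fails with any multiplicative constant.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 31B15, 35J92; Secondary 52A40, 53C21.

\smallskip
\noindent\textbf{Keywords.}
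$p$-capacity, convex level sets, Gauss--Kronecker curvature, monotonicity formula, mean width.

\section{Introduction}

Let $n\ge3$ and $1<p<n$. A bounded domain $\Omega\subset\R^n$ has $p$-capacity
\[
 \Cap_p(\Omega)=\inf\left\{\int_{\R^n}|D\varphi|^p\,dx:
 \varphi\in C_c^\infty(\R^n),\ \varphi\ge1\text{ on }\overline\Omega\right\}.
\]
For smooth $\Omega$, this is the energy of the capacitary potential $u$, which is $p$-harmonic outside $\overline\Omega$, equals $1$ on $\partial\Omega$, and vanishes at infinity. We define the capacity radius $R_p(\Omega)$ by
\begin{equation}\label{eq:radius}
 \Cap_p(\Omega)=|\Sph^{n-1}|\left(\frac{n-p}{p-1}\right)^{p-1}R_p(\Omega)^{n-p},
\end{equation}
so that the capacity radius of a ball is its radius.

Let $\cC$ be the class of smooth bounded convex domains in $\R^n$ whose principal curvatures $\kappa_1\le\dots\le\kappa_{n-1}$ are positive. Put
\[
 K_k=\kappa_1\cdots\kappa_k,\qquad K=K_{n-1}.
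\]
Through the Gauss map, $K^{-1}$ is a function on $\Sph^{n-1}$. Its norms with respect to the uniform probability measure are
\[
 \|K^{-1}\|_\beta=\left(\frac1{|\Sph^{n-1}|}\int_{\partial\Omega}K^{1-\beta}\,dA\right)^{1/\beta},
 \qquad
 \|K^{-1}\|_\infty=\frac1{\min_{\partial\Omega}K},
\]
and they are nondecreasing in $\beta\in(0,\infty]$.

Upper bounds for capacity in terms of mean width or mean curvature have a long history; see \cite{PolyaSzego,Xiao,AM,FMP}. Bounds that involve only $K$ are more delicate, since for $n\ge4$ a lower bound on $K$ does not even control the diameter. Jin \cite[Theorem~1.1]{Jin} recently proved that
\begin{equation}\label{eq:jin}
 (\max K)^{-\frac1{n-1}}\le R_p(\Omega)\le(\min K)^{-\frac1{n-1}},
 \qquad 1<p\le\frac{n+1}2.
\end{equation}
The lower bound is established there for all $p$, and in integral form. The upper bound is shown to fail when $n\ge4$ and $p>\frac{n+1}2$. This leaves three questions about the upper bound: whether a pointwise hypothesis is needed, what happens for $n=3$ and $2<p<3$, and what should replace $K$ above the critical exponent.

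Our first theorem answers the first two questions.

\begin{theorem}\label{thm:gauss}
Let $n\ge3$, $1<p<n$ and $0<\beta\le\infty$. The inequality
\begin{equation}\label{eq:gauss}
 R_p(\Omega)\le\|K^{-1}\|_\beta^{\frac1{n-1}}
\end{equation}
holds for every $\Omega\in\cC$ if and only if one of the following is satisfied:
\begin{enumerate}
\item[\rm(a)] $p<\frac{n+1}2$ and $\beta\ge\frac{n-p}{n+1-2p}$;
\item[\rm(b)] $\beta=\infty$, and either $p=\frac{n+1}2$ or $n=3$.
\end{enumerate}
In these cases equality holds only for balls. In all other cases the quotient of the left side by the right side is unbounded on $\cC$.
\end{theorem}

At the smallest exponent in (a), the inequality reads
\begin{equation}\label{eq:gauss-integral}
 \frac{\Cap_p(\Omega)}{|\Sph^{n-1}|}\le
 \left(\frac{n-p}{p-1}\right)^{p-1}
 \left(\frac1{|\Sph^{n-1}|}\int_{\partial\Omega}K^{-\frac{p-1}{n+1-2p}}\,dA\right)^{\frac{n+1-2p}{n-1}}.
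\end{equation}
For example, $\Cap_2(\Omega)^3\le32\pi^4\int_{\partial\Omega}K^{-1}dA$ in $\R^4$. On an ellipsoid with semi-axes $1,\dots,1,L$, inequality \eqref{eq:gauss-integral} gives the true order $\Cap_p=O(L)$ as $L\to\infty$, whereas \eqref{eq:jin} gives $O(L^{2(n-p)/(n-1)})$. Smoothness is not needed for \eqref{eq:gauss}; see Remark~\ref{rem:nonsmooth}.

The second theorem answers the third question.

\begin{theorem}\label{thm:partial}
Let $n\ge3$ and $1<p<n$, and let $k\in\{1,\dots,n-1\}$. The inequality
\begin{equation}\label{eq:partial}
 R_p(\Omega)\le\Bigl(\min_{\partial\Omega}K_k\Bigr)^{-1/k}
\end{equation}
holds for every $\Omega\in\cC$ if and only if $k\le\max\{2,2(n-p)\}$. In that case equality holds only for balls. Otherwise the quotient of the left side by the right side is unbounded on $\cC$.
\end{theorem}

The case $k=1$ is contained in Blaschke's rolling theorem, and the case $k=n-1$, $p\le\frac{n+1}2$ is Jin's. The case $k=2$ says that if $\partial\Omega$ has sectional curvature at least $1$, then $R_p(\Omega)\le1$ for all $1<p<n$. We deduce it from a bound on the mean width, Theorem~\ref{thm:width}.

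All other positive assertions come from one logarithmic inequality. Call $k\in\{1,\dots,n-1\}$ \emph{admissible} if
\[
 k=n-1\qquad\text{or}\qquad k\ge n+1-p,
\]
and let $d\mu=|Du|^{p-1}dA/\Cap_p(\Omega)$ be the equilibrium probability measure on $\partial\Omega$.

\begin{theorem}\label{thm:log}
Let $\Omega\in\cC$ and $1<p<n$. Let $k$ be admissible and put $m=2(n-p)-k$. Then
\begin{equation}\label{eq:log}
 \int_{\partial\Omega}\log\left[\left(\frac{p-1}{n-p}|Du|\right)^{m}K_k\right]d\mu
 \le-2(n-p)\log R_p(\Omega),
\end{equation}
with equality exactly when $\Omega$ is a ball.
\end{theorem}

When $m>0$, Jensen's inequality removes the gradient from \eqref{eq:log}.

\begin{corollary}\label{cor:integral}
In the setting of Theorem~\ref{thm:log}, suppose that $m>0$ and put $a=(p-1)/m$. Then
\begin{equation}\label{eq:integral}
 |\Sph^{n-1}|\,R_p(\Omega)^{n-1+ka}\le\int_{\partial\Omega}K_k^{-a}\,dA,
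\end{equation}
with equality exactly when $\Omega$ is a ball. For every smaller $a\ge0$, \eqref{eq:integral} fails on $\cC$ with any multiplicative constant.
\end{corollary}

For $k=n-1$, the quantity $|Du|^mK_k$ is due to Ma and Zhang \cite{MaZhang}, following work of Ma, Ou and Zhang \cite{MOZ}. They proved that its minimum over a level set, raised to the power $1/(n-1)$, is concave in the height. This is the input for the upper bound in \eqref{eq:jin}. For $p=2$ they later proved that $(|Du|^{n-3}K)^{1/(n-1)}$ is superharmonic \cite{MaZhang2}, a result that contains our differential inequality when $p=2$ and $k=n-1$. Estimates for the smallest principal curvature appear in \cite{CMY,ZhangZhang}.

Here we prove a pointwise differential inequality, with no uncontrolled drift term, for every $p$ and every admissible $k$. It can therefore be integrated over the level sets, in the manner of the monotonicity formulas of \cite{AM,FMP}.

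Section~\ref{sec:prelim} collects the facts that we use. Section~\ref{sec:log} proves Theorem~\ref{thm:log}, and Section~\ref{sec:width} proves the mean-width bound. Section~\ref{sec:comparison} treats the ellipsoids that show optimality and completes the remaining proofs.

\section{Preliminaries}\label{sec:prelim}

We abbreviate
\[
 N=n-1,\qquad q=p-1,\qquad \alpha=n-p=N-q,\qquad \omega=|\Sph^{n-1}|,\qquad R=R_p(\Omega).
\]
The symbol $D$ denotes Euclidean differentiation, while $\nabla$ and $\Delta$ are taken on a hypersurface. The shape operator for the outward normal $\nu$ is $A$, and $H$ is its trace.

\subsection{The potential and its level sets}

Let $\Omega\in\cC$. The potential $u$ is smooth on $\R^n\setminus\Omega$, its gradient does not vanish there, and each $\Sigma_t=\{u=t\}$, $0<t\le1$, bounds a domain in $\cC$. In the open exterior this is Lewis' theorem \cite{Lewis}; see also \cite[Section~2]{CNSXYZ}. At $\partial\Omega$ one uses the $C^1$ regularity of \cite{Lieberman}, Hopf's lemma and Schauder estimates. For every $t$,
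\[
 \int_{\Sigma_t}|Du|^q\,dA=\Cap_p(\Omega),\qquad \int_{\Sigma_t}K\,dA=\omega.
\]
By \cite[Lemma~2.15]{CNSXYZ}, $u$ and $|Du|$ are asymptotic at infinity to $(R/|x|)^{\alpha/q}$ and to the norm of its gradient, respectively. Hence
\begin{equation}\label{eq:asymptotic}
 \sigma:=\frac q\alpha|Du|=R^{-1}t^{N/\alpha}\bigl(1+o(1)\bigr)
 \quad\text{uniformly on $\Sigma_t$ as $t\downarrow0$.}
\end{equation}

Put $\rho=1/|Du|$ and $\xi=\nabla\log\rho$. We identify $\R^n\setminus\Omega$ with $\partial\Omega\times(0,1]$ by the flow of $Du/|Du|^2$, and a dot stands for $-\partial_t$. The level sets then move outward with velocity $\rho\nu$, and
\begin{equation}\label{eq:flow}
 \dot g=2\rho\,g(A\,\cdot,\cdot),\qquad
 \dot A=-\nabla^2\rho-\rho A^2,\qquad
 \dot\rho=\frac{\rho^2H}q.
\end{equation}
The first two are the standard variation formulas for the induced metric and for the $(1,1)$-tensor $A$. The third is the $p$-Laplace equation $\operatorname{div}(\rho^{-q}\nu)=0$. It shows that the probability measure
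\begin{equation}\label{eq:mu}
 d\mu=\frac{\rho^{-q}\,dA}{\Cap_p(\Omega)}=\frac{\sigma^q\,dA}{\omega R^\alpha}
\end{equation}
does not depend on $t$. Define the elliptic operator
\[
 \cL F=\rho^{-2}\ddot F+\frac1q\bigl(\Delta F+(2-q)\langle\xi,\nabla F\rangle\bigr).
\]
Since $\rho^2\cL F=\ddot F+q^{-1}\rho^q\operatorname{div}_{\Sigma_t}(\rho^{2-q}\nabla F)$, smooth functions satisfy
\begin{equation}\label{eq:average}
 \frac{d^2}{dt^2}\int_{\Sigma_t}F\,d\mu=\int_{\Sigma_t}\rho^2\cL F\,d\mu.
\end{equation}

\subsection{Partial products of eigenvalues}

For a positive definite symmetric matrix $M$, let $\Lambda(M)$ be the logarithm of the product of its $k$ smallest eigenvalues. This is the minimum of $\log\det(M|_\Pi)$ over $k$-planes $\Pi$, so $\Lambda$ is concave.

Consequently $\log K_k$ is locally semiconcave in the exterior of $\Omega$. By Alexandrov's theorem it has a second-order Taylor expansion almost everywhere. Its distributional Hessian is a measure whose absolutely continuous part is the pointwise Hessian and whose singular part is nonpositive \cite[Chapter~6]{EG}.

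\begin{lemma}\label{lem:eigen}
Let $M(s)$ be a smooth curve of positive definite symmetric matrices with $M(0)=\operatorname{diag}(\kappa_1,\dots,\kappa_N)$, $\kappa_1\le\dots\le\kappa_N$. If $\Lambda(M(s))$ has a second-order expansion at $s=0$, then at $s=0$
\[
 \Lambda'=\sum_{i\le k}\frac{M'_{ii}}{\kappa_i},\qquad
 \Lambda''\le\sum_{i\le k}\frac{M''_{ii}}{\kappa_i}
 -\sum_{\min\{i,h\}\le k}\frac{(M'_{ih})^2}{\kappa_i\kappa_h}.
\]
\end{lemma}

\begin{proof}
Let $B=M^{-1}$, and let $B_{[k]}$ be its upper left $k\times k$ block. By interlacing, $\Lambda(M)\le\psi:=-\log\det B_{[k]}$, with equality at $s=0$. Thus $\Lambda'=\psi'$ and $\Lambda''\le\psi''$ there. From $B'=-BM'B$ and $B''=-BM''B+2BM'BM'B$ we obtain the formula for $\psi'$ and
\[
 \psi''=\sum_{i\le k}\frac{M''_{ii}}{\kappa_i}
 -2\sum_{i\le k}\sum_{h=1}^N\frac{(M'_{ih})^2}{\kappa_i\kappa_h}
 +\sum_{i,h\le k}\frac{(M'_{ih})^2}{\kappa_i\kappa_h}.
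\]
This is the asserted bound.
\end{proof}

\section{The logarithmic curvature estimate}\label{sec:log}

Fix $\Omega\in\cC$ and an admissible $k$, and set
\[
 r=N-k,\qquad m=2\alpha-k,\qquad \gamma=k+2r,\qquad f=\log K_k-m\log\rho.
\]
Then $k-m=2(q-r)$. Admissibility means that $r=0$ or $q\ge r+1$.

\subsection{The pointwise inequality}

\begin{lemma}\label{lem:pointwise}
At every point where $f$ has a second-order expansion,
\begin{equation}\label{eq:pointwise}
 \rho^2\cL f+\frac{\dot f^2}{\gamma}\le0.
\end{equation}
At a point of equality, $\xi=0$ if $r=0$, and the level set is umbilical if $r\ge1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the gradient.}
By \eqref{eq:flow}, $(\log\rho)^{\displaystyle\cdot}=\rho H/q$ and $\dot H=-\Delta\rho-\rho|A|^2$. Since $\Delta\rho/\rho=\Delta\log\rho+|\xi|^2$, it follows that
\begin{equation}\label{eq:Lrho}
 \cL\log\rho=\frac{H^2}{q^2}-\frac{|A|^2}q-\frac{q-1}q|\xi|^2.
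\end{equation}

\emph{Step 2: the shape operator.}
At the given point choose an orthonormal basis with $Ae_i=\kappa_ie_i$. Subscripts on $\rho$ and $H$ denote covariant derivatives. Write $S=\dot A$ and
\[
 T_i=\frac{S_{ii}}{\rho\kappa_i},\qquad x_{il}=\frac{\nabla_lA_{ii}}{\kappa_i}.
\]
Extend the basis along the flow line by $\dot e_i=-\rho Ae_i$, which keeps it orthonormal. The matrix of $A$ in this frame has first derivative $S$ and second derivative $\dot S+\rho[A,S]$. At our point the commutator has zero diagonal.

By \eqref{eq:flow} and the Codazzi equation, the variation of the connection satisfies
\[
 \dot\Gamma^l_{ii}=\rho\nabla_lA_{ii}+2\kappa_i\rho_i\delta_{il}-\kappa_i\rho_l.
\]
Differentiating $S=-\nabla^2\rho-\rho A^2$ gives
\[
 \dot S_{ii}=2\rho\kappa_i\rho_{ii}-\nabla_i\nabla_i\dot\rho
 +\sum_l\dot\Gamma^l_{ii}\rho_l-\dot\rho\kappa_i^2-2\rho\kappa_iS_{ii}.
\]
We substitute
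\begin{gather*}
 \rho_{ii}=-\rho\kappa_i(T_i+\kappa_i),\\
 q\nabla_i\nabla_i\dot\rho=\rho^2\bigl(H_{ii}+4\xi_iH_i+2H\xi_i^2\bigr)+2H\rho\rho_{ii},
\end{gather*}
and use Simons' identity $\Delta A_{ii}=H_{ii}+H\kappa_i^2-|A|^2\kappa_i$. The result is
\begin{equation}\label{eq:Aii}
\begin{aligned}
 \frac{\dot S_{ii}}{\rho^2\kappa_i}+\frac{\Delta A_{ii}}{q\kappa_i}
 ={}&-4\kappa_iT_i-2\kappa_i^2+\frac{2H}q(T_i+\kappa_i)-\frac{|A|^2}q\\
 &-\frac{4\xi_iH_i+2H\xi_i^2}{q\kappa_i}+\sum_l\xi_lx_{il}+2\xi_i^2-|\xi|^2.
\end{aligned}
\end{equation}

\emph{Step 3: summation.}
Let $\chi_l=1$ for $l\le k$ and $\chi_l=0$ for $l>k$. Apply Lemma~\ref{lem:eigen} along the flow line, and along the geodesics of $\Sigma_t$ in the directions $e_l$ with parallel frames. This gives
\[
 (\log K_k)^{\displaystyle\cdot}=\rho\sum_{i\le k}T_i,\qquad
 \nabla_l\log K_k=\sum_{i\le k}x_{il}.
\]
Among the terms $S_{ih}^2/(\kappa_i\kappa_h)$ we keep those with $i=h$. Among the terms $(\nabla_lA_{ih})^2/(\kappa_i\kappa_h)$ we keep those with $i=h$, and those with $i\ne h$ in which one of $i,h$ equals $l$ and the other is at most $k$. By the Codazzi equation,
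\begin{align*}
 \cL\log K_k\le{}&\sum_{i\le k}\left(\frac{\dot S_{ii}}{\rho^2\kappa_i}+\frac{\Delta A_{ii}}{q\kappa_i}-T_i^2\right)
 +\frac{2-q}q\sum_l\sum_{i\le k}\xi_lx_{il}\\
 &-\frac1q\sum_l\left(\sum_{i\le k}x_{il}^2+2\chi_l\sum_{i\ne l}\frac{\kappa_i}{\kappa_l}x_{il}^2\right).
\end{align*}
Insert \eqref{eq:Aii} and $H_l=\sum_i\kappa_ix_{il}$, and subtract $m$ times \eqref{eq:Lrho}. We obtain
\begin{equation}\label{eq:split}
 \cL f\le Z+\frac1q\sum_{l=1}^NG_l,
\end{equation}
where
\begin{align*}
 Z={}&\sum_{i\le k}\left(-T_i^2-4\kappa_iT_i-2\kappa_i^2+\frac{2H}q(T_i+\kappa_i)-\frac{|A|^2}q\right)
 -m\left(\frac{H^2}{q^2}-\frac{|A|^2}q\right),\\
 G_l={}&\sum_{i\le k}\bigl(2\xi_lx_{il}-x_{il}^2\bigr)+\bigl(q(2\chi_l-k)+m(q-1)\bigr)\xi_l^2\\
 &-\chi_l\left(2\sum_{i\ne l}\frac{\kappa_i}{\kappa_l}x_{il}^2
 +\sum_{i=1}^N\frac{\kappa_i}{\kappa_l}\bigl(4\xi_lx_{il}+2\xi_l^2\bigr)\right).
\end{align*}

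\emph{Step 4: the terms $G_l$.}
Completing squares and using $k-m=2(q-r)$, we find
\begin{equation}\label{eq:G}
\begin{aligned}
 G_l={}&-\sum_{i\le k}\bigl(x_{il}+(2\delta_{il}-1)\xi_l\bigr)^2
 -2\chi_l\sum_{i\ne l}\frac{\kappa_i}{\kappa_l}(x_{il}+\xi_l)^2\\
 &-2(q-1)(q-r-\chi_l)\xi_l^2.
\end{aligned}
\end{equation}
If $r=0$, the last term is $-2(q-1)^2\xi_l^2$. If $r\ge1$, it is nonpositive because $q\ge r+1$. Hence $G_l\le0$.

\emph{Step 5: the term $Z$.}
Put $V_i=T_i+2\kappa_i-H/q$ and $P=\sum_{i\le k}\kappa_i$. Then
\begin{align*}
 Z&=-\sum_{i\le k}V_i^2+2\sum_{i\le k}\kappa_i^2-\frac{2HP}q
 +2(q-r)\left(\frac{H^2}{q^2}-\frac{|A|^2}q\right),\\
 \frac{\dot f}\rho&=\sum_{i\le k}V_i+2\left(\frac{(q-r)H}q-P\right).
\end{align*}
For $r=0$ these reduce to $Z=-\sum V_i^2$ and $\dot f/\rho=\sum V_i$, and we put $\eta=0$.

For $r\ge1$, let $b=(H-P)/r$ be the mean of the $r$ largest curvatures, and put $\eta=b-H/q$. Then $(q-r)H/q-P=r\eta$ and $P-(q-r)b=-q\eta$. Moreover,
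\begin{equation}\label{eq:order}
 \sum_{i\le k}\kappa_i^2\le bP,\qquad \sum_{i>k}\kappa_i^2\ge rb^2.
\end{equation}
Since $q\ge r$,
\begin{align*}
 Z+\sum_{i\le k}V_i^2
 &=\frac{2r}q\sum_{i\le k}\kappa_i^2-\frac{2(q-r)}q\sum_{i>k}\kappa_i^2+\frac{2rH\eta}q\\
 &\le\frac{2r}q\bigl(bP-(q-r)b^2+H\eta\bigr)=-2r\eta^2.
\end{align*}
In both cases the Cauchy--Schwarz inequality gives
\[
 Z\le-\sum_{i\le k}V_i^2-2r\eta^2
 \le-\frac1{k+2r}\Bigl(\sum_{i\le k}V_i+2r\eta\Bigr)^2=-\frac{\dot f^2}{\gamma\rho^2}.
\]
With \eqref{eq:split} and Step 4, this proves \eqref{eq:pointwise}.

\emph{Step 6: equality.}
Suppose that equality holds. If $r=0$, fix $l$ and choose $i\ne l$, which is possible since $N\ge2$. By \eqref{eq:G}, both $x_{il}-\xi_l$ and $x_{il}+\xi_l$ vanish, so $\xi_l=0$. If $r\ge1$, the first inequality in \eqref{eq:order} is an equality. Then $\kappa_1=b$, so all principal curvatures coincide.
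\end{proof}

\subsection{Concavity of the level-set average}

For $0<t\le1$, define
\[
 \cE(t)=\int_{\Sigma_t}\log\bigl(\sigma^mK_k\bigr)\,d\mu,\qquad W(t)=e^{\cE(t)/\gamma}.
\]
The function $\cE$ is locally Lipschitz on $(0,1]$ and differs from $\int_{\Sigma_t}f\,d\mu$ by a constant.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $Q=-\rho^2\cL f-\dot f^2/\gamma$, computed pointwise. By Lemma~\ref{lem:pointwise}, $Q\ge0$ almost everywhere. Since $f$ is locally semiconcave and $\cL$ is elliptic with smooth coefficients, the singular part of the measure $\cL f$ is nonpositive. Testing it against nonnegative functions of $t$, as in \eqref{eq:average}, gives
\[
 \cE''\le-\int_{\Sigma_t}\left(\frac{\dot f^2}\gamma+Q\right)d\mu
 \le-\frac{(\cE')^2}\gamma-\int_{\Sigma_t}Q\,d\mu
\]
in the sense of distributions on $(0,1)$. The second step is the Cauchy--Schwarz inequality, as $\cE'=-\int_{\Sigma_t}\dot f\,d\mu$ almost everywhere. In particular $\cE'$ has locally bounded variation, and the product rule gives
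\begin{equation}\label{eq:concave}
 W''=\frac W\gamma\left(\cE''+\frac{(\cE')^2}\gamma\right)\le-\frac W\gamma\int_{\Sigma_t}Q\,d\mu\le0.
\end{equation}
Thus $W$ is positive and concave on $(0,1]$, and so $W(t)/t$ is nonincreasing.

We now bound its limit at $0$. By Jensen's inequality and \eqref{eq:mu},
\[
 \int_{\Sigma_t}\log\bigl(K\sigma^{-q}\bigr)\,d\mu
 \le\log\left(\frac1{\omega R^\alpha}\int_{\Sigma_t}K\,dA\right)=-\alpha\log R.
\]
Also $K_k\le K^{k/N}$, $m+kq/N=\alpha\gamma/N$, and $k+\gamma=2N$. Together with \eqref{eq:asymptotic}, these give
\[
 \cE(t)\le-\frac{k\alpha}N\log R+\frac{\alpha\gamma}N\int_{\Sigma_t}\log\sigma\,d\mu
 =\gamma\log t-2\alpha\log R+o(1).
\]
Therefore
\begin{equation}\label{eq:chain}
 W(1)\le\lim_{t\downarrow0}\frac{W(t)}t\le R^{-2\alpha/\gamma},
\end{equation}
which is \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem~\ref{thm:log}]
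On a sphere of radius $R$ we have $\sigma=1/R$ and $K_k=R^{-k}$, so equality holds. Conversely, equality in \eqref{eq:chain} makes $W$ linear, and then \eqref{eq:concave} gives $Q=0$ almost everywhere.

If $r\ge1$, Lemma~\ref{lem:pointwise} and continuity show that $\partial\Omega$ is totally umbilical, hence a sphere. If $r=0$, they show that $\rho$ depends only on $t$. The same is then true of $H=q\dot\rho/\rho^2$. Thus $\partial\Omega$ is a closed convex hypersurface of constant mean curvature, and again it is a sphere.
\end{proof}

\section{A mean-width upper bound}\label{sec:width}

For $k=2$ and $p>n-1$ the exponent $m$ is negative, and a different argument is needed. We use the following form of Toponogov's theorem, proved by Hang and Wang \cite[Theorem~4]{HangWang}: \emph{if a compact Riemannian surface has Gauss curvature at least $1$ and its boundary has nonnegative geodesic curvature, then the boundary has length at most $2\pi$.}

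\begin{theorem}\label{thm:width}
Let $\Omega\in\cC$ satisfy $\kappa_1\kappa_2\ge1$. Then the orthogonal projection of $\Omega$ onto any two-dimensional plane has perimeter at most $2\pi$. Consequently, the mean width $w(\Omega)$ is at most $2$.
\end{theorem}

\begin{proof}
We first reduce to $n=3$. Let $F$ be a three-dimensional subspace containing the given plane, and let $h$ be the support function of $\Omega$. For a unit vector $\theta\in F$, the eigenvalues of $D^2h(\theta)$ on $\theta^\perp$ are the numbers $1/\kappa_i$. By interlacing, its restriction to $F\cap\theta^\perp$ is positive definite with determinant at most $1/(\kappa_1\kappa_2)\le1$. The projection of $\Omega$ onto $F$ has support function $h|_F$, so it belongs to $\mathcal C^3$ and has Gauss curvature at least $1$.

Now let $n=3$, and write
\[
 \Omega=\{(x,z):x\in U,\ -v_1(x)<z<v_2(x)\},
\]
where $U\subset\R^2$ is the projection and $v_1,v_2$ are smooth concave functions on $U$. The condition $K\ge1$ reads
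\[
 \det(-D^2v_i)^{1/2}\ge1+|Dv_i|^2.
\]
The left side is concave in the Hessian and the right side is convex in the gradient. Hence $v=(v_1+v_2)/2$ satisfies the same inequality. Its graph, which is the upper boundary of the Steiner symmetral of $\Omega$, therefore has Gauss curvature at least $1$.

Since $\Omega$ is strictly convex, $v$ is positive in $U$ and tends to $0$ at $\partial U$. For small $\varepsilon>0$, the graph of $v$ over $U_\varepsilon=\{v\ge\varepsilon\}$ is a smooth compact disk. Its boundary is a horizontal convex curve, and the horizontal part of the inward conormal points into $U_\varepsilon$. The geodesic curvature of the boundary is thus nonnegative. By the theorem quoted above, $U_\varepsilon$ has perimeter at most $2\pi$. Letting $\varepsilon\downarrow0$ proves the first assertion.

The perimeter of a planar projection is the integral of $h$ over the corresponding great circle. Averaging over all planes shows that the mean of $h$ is at most $1$, that is, $w(\Omega)\le2$.
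\end{proof}

The passage from mean width to capacity is the classical method of parallel surfaces \cite{PolyaSzego}. We include the argument.

\begin{lemma}\label{lem:szego}
For $\Omega\in\cC$ and $1<p<n$ we have $R_p(\Omega)\le w(\Omega)/2$, with strict inequality unless $\Omega$ is a ball.
\end{lemma}

\begin{proof}
Put $b=w(\Omega)/2$. By Steiner's formula, the parallel hypersurface at distance $s$ has area $\omega\sum_{i=0}^N\binom Nia_is^{N-i}$, where $a_0=1$ and $a_1=b$. The Alexandrov--Fenchel inequalities give $a_i\le b^i$, and $a_N<b^N$ unless $\Omega$ is a ball \cite[Chapter~7]{Schneider}. So this area is at most $\omega(b+s)^N$. Use the test function $\varphi(\operatorname{dist}(x,\Omega))$, where $\varphi(s)=(b/(b+s))^{\alpha/q}$, cut off at infinity. The coarea formula gives
\[
 \Cap_p(\Omega)\le\omega\int_0^\infty|\varphi'(s)|^p(b+s)^N\,ds=\omega\left(\frac\alpha q\right)^qb^\alpha,
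\]
with strict inequality unless $\Omega$ is a ball.
\end{proof}

\section{Curvature comparison and optimality}\label{sec:comparison}

All the negative assertions follow from the prolate ellipsoids that were used in \cite[Example~4.2]{Jin} for the case $k=n-1$, $\beta=\infty$.

\begin{example}\label{ex:ellipsoid}
Let $E_L=\{x_1^2+\dots+x_{n-1}^2+x_n^2/L^2<1\}$ and let $L\to\infty$.
\begin{enumerate}
\item If $k>\max\{2,2\alpha\}$, then $R_p(E_L)^k\min K_k\to\infty$.
\item If $k\ge2$, $a\ge0$ and $a(2\alpha-k)<q$, then
\[
 R_p(E_L)^{N+ka}\Big/\int_{\partial E_L}K_k^{-a}\,dA\to\infty.
\]
\end{enumerate}
\end{example}

\begin{proof}
At a boundary point with $x_n=L\cos\vartheta$, put $\lambda=(\cos^2\vartheta+L^2\sin^2\vartheta)^{1/2}\in[1,L]$. The principal curvatures are $\kappa_1=L/\lambda^3$ and $\kappa_2=\dots=\kappa_N=L/\lambda$. Since $|\partial E_L|\le CL$, we get
\begin{equation}\label{eq:ell-curv}
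 K_k=\frac{L^k}{\lambda^{k+2}}\ge L^{-2},\qquad
 \int_{\partial E_L}K_k^{-a}\,dA\le CL^{1+2a}.
\end{equation}

Let $\tau=\min\{1,1/\alpha\}$. We claim that for every $\varepsilon>0$,
\begin{equation}\label{eq:ell-cap}
 R_p(E_L)\ge c_\varepsilon L^{\tau-\varepsilon}.
\end{equation}
Suppose first that $p<n-1$. Each horizontal slice with $|x_n|\le L/2$ contains a ball of radius $1/2$, which has positive $p$-capacity in $\R^{n-1}$. Fubini's theorem gives $\Cap_p(E_L)\ge cL$, and \eqref{eq:ell-cap} follows. For $p\ge n-1$, we use the inequality $R_p\ge c(n,p,p_0)R_{p_0}$ for $1<p_0<p<n$, a consequence of the H\"older and Sobolev inequalities \cite[Lemma~4.3]{Jin}. Taking $p_0<n-1$ close to $n-1$ proves the claim.

The hypothesis of (1) says that $k\tau>2$. The hypothesis of (2) gives $\tau(N+ka)>1+2a$: for $\alpha\ge1$ this is equivalent to $a(2\alpha-k)<q$, and for $\alpha<1$ it follows from $N,k\ge2$. Both assertions now follow from \eqref{eq:ell-curv} and \eqref{eq:ell-cap}.
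\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integral}]
Multiply \eqref{eq:log} by $-a=-q/m$. By Jensen's inequality and \eqref{eq:mu},
\[
 R^{2\alpha a}\le\exp\int_{\partial\Omega}\log\bigl(\sigma^{-q}K_k^{-a}\bigr)\,d\mu
 \le\int_{\partial\Omega}\sigma^{-q}K_k^{-a}\,d\mu
 =\frac1{\omega R^\alpha}\int_{\partial\Omega}K_k^{-a}\,dA.
\]
Since $\alpha(1+2a)=N+ka$, this is \eqref{eq:integral}. Balls give equality, and equality in \eqref{eq:integral} forces equality in \eqref{eq:log}. An admissible $k$ is at least $2$, so Example~\ref{ex:ellipsoid}(2) excludes every smaller exponent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
The negative assertion is Example~\ref{ex:ellipsoid}(1). Assume $k\le\max\{2,2\alpha\}$ and scale so that $\min K_k=1$. Since $K_i^{1/i}$ is nondecreasing in $i$, we have $K_i\ge1$ for all $i\ge k$. We must show that $R\le1$, with equality only for a ball.

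If $k\le2$, this follows from Theorem~\ref{thm:width} and Lemma~\ref{lem:szego}.

If $k\ge3$, put $k'=\min\{N,\lfloor2\alpha\rfloor\}$, so that $k\le k'\le2\alpha$. Either $k'=N$, or $2\alpha<k'+1$ and hence $\alpha+1<(k'+3)/2\le k'$. In both cases $k'$ is admissible. When $k'=2\alpha$, Theorem~\ref{thm:log} gives
\[
 2\alpha\log R\le-\int_{\partial\Omega}\log K_{k'}\,d\mu\le0.
\]
When $k'<2\alpha$, Corollary~\ref{cor:integral} with $a=q/(2\alpha-k')$ gives
\[
 \omega R^{N+k'a}\le\int_{\partial\Omega}K_{k'}^{-a}\,dA\le|\partial\Omega|\le\int_{\partial\Omega}K\,dA=\omega.
\]
So $R\le1$. If $R=1$, equality holds in \eqref{eq:log} or in \eqref{eq:integral}, and $\Omega$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
For $\beta=\infty$, apply Theorem~\ref{thm:partial} with $k=N$. The condition $N\le\max\{2,2\alpha\}$ means that $n=3$ or $p\le\frac{n+1}2$.

For $1\le\beta<\infty$, put $a=\beta-1$. Then \eqref{eq:gauss} is equivalent to
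\[
 \omega R^{N+Na}\le\int_{\partial\Omega}K^{-a}\,dA,
\]
and condition (a) is equivalent to $a(2\alpha-N)\ge q$. If $a(2\alpha-N)=q$, the inequality and its equality case are Corollary~\ref{cor:integral} with $k=N$. They extend to larger $\beta$ because the norms are nondecreasing. If $a(2\alpha-N)<q$, the quotient is unbounded by Example~\ref{ex:ellipsoid}(2). This last case includes $\beta=1$, so the quotient is also unbounded for $\beta<1$.
\end{proof}

\begin{remark}\label{rem:nonsmooth}
In cases (a) and (b), inequality \eqref{eq:gauss} holds for every convex body whose surface area measure has a density $F\in L^\beta(\Sph^{n-1})$, with $F$ in place of $K^{-1}$.

To see this, convolve $F$ with a smooth positive zonal approximate identity. The resulting densities are smooth and positive, have barycenter zero, converge to $F$ in $L^1$, and have $L^\beta$ norm at most $\|F\|_\beta$. By existence and regularity for the Minkowski problem \cite{ChengYau}, they are the functions $K^{-1}$ of domains in $\cC$. After translation, these domains converge to the given body in the Hausdorff metric \cite[Chapter~8]{Schneider}. Their capacities converge by monotonicity and scaling.
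\end{remark}

\begin{remark}\label{rem:pinching}
A second result of \cite{Jin} is that, in $\R^3$, the P\'olya--Szeg\H{o} inequality
\[
 R_2(\Omega)\ge\frac{2\sqrt2}\pi\sqrt{\frac{|\partial\Omega|}{4\pi}}
\]
holds when $\min K/\max K\ge\rho_*\simeq0.15484$. Two known inequalities lower this threshold to $\delta=1/21$.

Let $v=6\sqrt\pi\,|\Omega|/|\partial\Omega|^{3/2}$. Xiao \cite[Theorem~2.1]{Xiao} proved that $R_2(\Omega)\ge\frac3{4-v}\sqrt{|\partial\Omega|/4\pi}$. The affine isoperimetric inequality \cite[Section~10.5]{Schneider} gives $v^2\ge\|F\|_{3/4}^3/\|F\|_1^3$ for $F=\min K/K$. Suppose that $\delta\le F\le1$. As in \cite{Jin}, we bound the concave function $F^{3/4}$ below by its chord:
\[
 (1-\delta)F^{3/4}\ge(\delta^{3/4}-\delta)+(1-\delta^{3/4})F.
\]
Averaging over the sphere and using $(x+y)^4\ge\frac{256}{27}xy^3$ for $x,y\ge0$, we get
\[
 v^2\ge\frac{256}{27}\,\frac{(\delta^{3/4}-\delta)(1-\delta^{3/4})^3}{(1-\delta)^4}>0.453.
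\]
Hence $v>0.67$ and $3/(4-v)>0.9009>2\sqrt2/\pi$.

We do not prove the P\'olya--Szeg\H{o} inequality without pinching. A resolution is announced in \cite{LXZZZ}, although the later paper \cite{ZZ} still states it as a conjecture.
\end{remark}

\end{document}
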